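\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rBI}{\mathrm{B}^\infty}
\newcommand{\UCP}{\operatorname{UCP}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The nc Choquet-Bishop-de Leeuw theorem]{A short proof of the noncommutative Choquet-Bishop-de Leeuw theorem}
\author{Claude}
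\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Davidson and Kennedy that each point of a compact noncommutative convex set is the barycenter of a unital completely positive map supported on the extreme boundary. The proof uses no measure theory, no convex envelopes and no reduction to the separable case, and it does not assume the existence of maximal dilations or of boundary representations.

The main step is to show that, at a vector state of a representation with the unique extension property, every self-adjoint element can be approximated from below by a convex element obtained from a Schur complement. A telescoping series carries the approximation over to Baire elements, and a maximum principle completes the proof. The integral representation theorem for the separable case follows as well.
\end{abstract}

\subjclass[2020]{Primary 46A55, 46L07; Secondary 47A20, 46L52}
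\keywords{noncommutative Choquet theory, operator systems, boundary representations, Schur complements}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theorem of Choquet \cite{Ch} and Bishop and de Leeuw \cite{BdL} recovers a compact convex set from its extreme points by integration. Each point is the barycenter of a probability measure that annihilates all bounded Baire functions vanishing on the extreme boundary.

Davidson and Kennedy \cite{DK} extended this theorem to compact nc (noncommutative) convex sets. For such a set $K$, probability measures are replaced by unital completely positive (ucp) maps on the C*-algebra $\rC(K)$ of continuous nc functions, and Baire functions are replaced by elements of the monotone sequential closure $\rBI(K)$ of $\rC(K)$. Their theorem states that every point of $K$ is the barycenter of a ucp map annihilating each element of $\rBI(K)$ that vanishes on the extreme boundary $\partial K$. There is no separability hypothesis. The theorem contains the existence of sufficiently many boundary representations, which was conjectured by Arveson \cite{Arv69} and proved in \cite{Arv08} for separable operator systems and in \cite{DK15} in general.

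The proof in \cite{DK}, which is the only one we know of, has several stages. A theory of multivalued convex envelopes is developed and used to identify the nc Choquet order with the dilation order. Scalar envelopes and Choquet's theorem then settle the separable case. The general case is reached by restricting to a separable subsystem, extending pure maximal states from that subsystem, and applying the barycenter formula for universally measurable elements. Clou\^atre and Saikia \cite{CS} have since given an argument for the separable step that works for any closed convex preorder on a state space. Their application of it to the dilation order still rests on the identification of the two orders.

In this paper we give a proof that needs none of these stages. Let $S$ be an operator system generating a C*-algebra $\fA$, and call a self-adjoint element of $\fA$ convex if it satisfies Jensen's inequality relative to $S$. The simplest nonlinear examples are the negatives of Schur complements,
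\[
b^* d^{-1} b - a, \qquad
\begin{bmatrix} a & b^* \\ b & d \end{bmatrix} \in \M_{n+1}(S)_{sa},
\]
where $d$ is positive and invertible. They play the part that finite maxima of affine functions play in the classical theory. One application of the Hahn-Banach theorem shows that they approximate each self-adjoint element of $\fA$ from below, at any vector state of a representation with the unique extension property. Summing a series of such approximants gives upper semicontinuous minorants of an arbitrary self-adjoint Baire element. Each of these minorants attains its maximum at a state whose GNS representation is a boundary representation, and the theorem follows.

Several of the ingredients are borrowed. Ordering ucp maps by convex nc functions is the idea of Davidson and Kennedy, as are the tridiagonal matrix in Proposition \ref{P:dense} and the use of minimal hereditary faces in Proposition \ref{P:face}. A cone of scalar-valued convex nc functions was used to order states in \cite{CS}. Lemma \ref{L:schur} is an inequality of Lieb and Ruskai \cite{LR} (see also Choi \cite{Choi}), and Schur complements were combined with separation arguments by P\'alfia \cite{Pal} to represent operator concave functions. The passage to Baire elements is modelled on Pedersen's proof that the atomic representation is faithful on them \cite[Sections 4.3 and 4.5]{Ped}, which is the case $S = \fA$. What we believe to be new is the direct proof of Proposition \ref{P:approx}, and the observation that it allows Pedersen's argument to be run for every operator system.

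The proof occupies Sections \ref{S:convex}--\ref{S:main}. In Section \ref{S:integral} we deduce the integral representation theorem for the separable case.

\section{Preliminaries}

\subsection{Operator systems and Baire elements}

Throughout, $\fA$ is a unital C*-algebra generated by an operator system $S \subseteq \fA$, and $L$ is the state space of $\fA$. Representations are unital. A representation $\pi : \fA \to \B(H)$ has the \emph{unique extension property} if it is the only ucp map from $\fA$ to $\B(H)$ that agrees with $\pi$ on $S$. If it is also irreducible, then it is a \emph{boundary representation}.

We use the same symbol for a ucp map $\fA \to \B(H)$ and its normal extension to $\fA^{**}$. A self-adjoint element $f \in \fA^{**}$ determines an affine function $\hat f$ on $L$ by $\hat f(\phi) = \phi(f)$. The self-adjoint part of the \emph{Baire-Pedersen envelope} $\fB(\fA)$ is the smallest subset of $\fA^{**}_{sa}$ that contains $\fA_{sa}$ and is closed under limits of bounded monotone sequences, and $\fB(\fA) = \fB(\fA)_{sa} + i\,\fB(\fA)_{sa}$ \cite[Section 4.5]{Ped}.

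Besides Stinespring's theorem, we will need one textbook fact about completely positive maps \cite[Theorem 6.1]{Pau}: a linear map $\tau : \fA \to \M_n$ is completely positive if and only if the functional $[y_{ij}] \mapsto \sum_{i,j} \tau(y_{ij})_{ij}$ is positive on $\M_n(\fA)$. The following standard observation will be used twice.

\begin{lem} \label{L:intertwine}
Let $\pi$ and $\sigma$ be representations of $\fA$ on $H$ and $H'$, let $W : H \to H'$ be an isometry and let $\xi \in H$. If $W^* \sigma(a) W \xi = \pi(a) \xi$ for all $a \in \fA$, then $\sigma(a) W \xi = W \pi(a) \xi$ for all $a \in \fA$.
\end{lem}

\begin{proof}
We have $\|\sigma(a) W \xi\|^2 = \ip{\pi(a^*a)\xi,\xi} = \|W^* \sigma(a) W \xi\|^2$, so $\sigma(a) W \xi$ lies in the range of $W$.
\end{proof}

\subsection{Noncommutative convex sets} \label{SS:nc}

We recall the setting in which the theorem is stated \cite[Sections 3 and 4]{DK}; see also \cite{WW} and the survey \cite{DKs}. It serves only to translate the statement into the language of operator systems.

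For a cardinal $n$, fix a Hilbert space $H_n$ of dimension $n$, and write $\M_n = \B(H_n)$ and $\M_{m,n} = \B(H_n,H_m)$. A compact nc convex set $K = \coprod_{n \le \kappa} K_n$ is identified with the nc state space of the operator system $\rA(K)$ of continuous affine nc functions. Thus $K_n = \UCP(\rA(K),\M_n)$, with the point-weak* topology. The system $\rA(K)$ generates the C*-algebra $\rC(K)$, and each $x \in K_n$ extends uniquely to a representation $\delta_x : \rC(K) \to \M_n$. The infinite cardinal $\kappa$ is large enough that every cyclic representation of $\rC(K)$ is equivalent to some $\delta_x$. The bounded nc functions on $K$ are identified with $\rC(K)^{**}$ by $f(x) = \delta_x(f)$, and the \emph{bounded Baire nc functions} are the elements of $\rBI(K) = \fB(\rC(K))$. Whenever $K$ is mentioned, we take $S = \rA(K)$ and $\fA = \rC(K)$.

A point $x \in K_n$ is \emph{extreme} if, for every finite decomposition $x = \sum \alpha_i^* x_i \alpha_i$ with $x_i \in K_{n_i}$, $0 \ne \alpha_i \in \M_{n_i,n}$ and $\sum \alpha_i^* \alpha_i = 1_n$, each $\alpha_i$ is a positive multiple of an isometry $\beta_i$ such that $\beta_i^* x_i \beta_i = x$ and the range of $\beta_i$ reduces $x_i$. The extreme points form the \emph{extreme boundary} $\partial K$. They correspond exactly to the boundary representations \cite[Section 6.1]{DK}. We need one direction of this, and include the proof.

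\begin{lem} \label{L:extreme}
If $x \in K$ and $\delta_x$ is a boundary representation, then $x \in \partial K$.
\end{lem}

\begin{proof}
Given a decomposition as above, let $\sigma = \bigoplus \delta_{x_i}$ and let $W$ be the column with entries $\alpha_i$. The ucp map $W^* \sigma W$ extends $x$, so it equals $\delta_x$. By Lemma \ref{L:intertwine}, $\delta_{x_i}(a) \alpha_i = \alpha_i \delta_x(a)$ for all $a \in \rC(K)$. Hence $\alpha_i^* \alpha_i$ commutes with the irreducible representation $\delta_x$, and is a positive scalar. So $\beta_i = \alpha_i / \|\alpha_i\|$ is an isometry intertwining $\delta_x$ and $\delta_{x_i}$, as required.
\end{proof}

\section{Noncommutative convex functions} \label{S:convex}

\subsection{Schur complements}

We will take Jensen's inequality as the definition of convexity.

\begin{defn}
An element $h \in \fA_{sa}$ is \emph{convex} if $\pi(h) \le \tau(h)$ whenever $\pi : \fA \to \B(H)$ is a representation and $\tau : \fA \to \B(H)$ is a ucp map with $\tau|_S = \pi|_S$. We write $P$ for the set of convex elements.
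\end{defn}

Evidently $P$ is a convex cone containing $S_{sa}$. To produce more elements, recall the Schur complement criterion. If $a \in \fA_{sa}$, $b \in \M_{n,1}(\fA)$, and $d \in \M_n(\fA)$ is positive and invertible, then
\begin{equation} \label{E:schur}
\begin{bmatrix} a & b^* \\ b & d \end{bmatrix} \ge 0
\quad \Longleftrightarrow \quad a \ge b^* d^{-1} b,
\end{equation}
because this matrix is congruent to $(a - b^* d^{-1} b) \oplus d$.

\begin{lem} \label{L:schur}
If $b \in \M_{n,1}(S)$ and $d \in \M_n(S)$ is positive and invertible, then $b^* d^{-1} b \in P$.
\end{lem}

\begin{proof}
Let $\pi$ and $\tau$ be as in the definition, and put $a = b^* d^{-1} b$. Apply $\tau$ entrywise to the positive matrix in \eqref{E:schur}. Since $\tau$ and $\pi$ agree on the entries of $b$ and $d$, the same criterion in $\B(H)$ gives $\tau(a) \ge \pi(b)^* \pi(d)^{-1} \pi(b) = \pi(a)$.
\end{proof}

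The last step in the next proof is taken from \cite[Proposition 7.2.8]{DK}.

\begin{prop} \label{P:dense}
The linear span of $P$ is dense in $\fA$.
\end{prop}

\begin{proof}
Let $D$ be the closed span of $P$, and let $c \in \M_n(S)$ be self-adjoint. For small real $t$, apply Lemma \ref{L:schur} with $d = 1 - tc$ and a scalar column $b$. By polarization, every entry of $(1 - tc)^{-1} = \sum_k t^k c^k$ lies in $D$. Differentiating at $t = 0$ shows that the entries of each $c^k$ lie in $D$.

Given $s_1,\dots,s_k \in S_{sa}$, define $c \in \M_{k+1}(S)$ by $c_{i,i+1} = c_{i+1,i} = s_i$, with zeros elsewhere. The $(1,k+1)$ entry of $c^k$ is $s_1 \cdots s_k$, and such products span a dense subspace of $\fA$.
\end{proof}

\subsection{Approximation from below}

In the classical theory, a maximal measure does not distinguish a continuous function from its convex envelope. The following substitute for this fact is the heart of the proof.

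\begin{prop} \label{P:approx}
Let $\pi : \fA \to \B(H)$ have the unique extension property, let $\xi \in H$ be a unit vector and let $\phi = \ip{\pi(\cdot)\xi,\xi}$. Then
\[
\phi(g) = \sup \{ \phi(h) : h \in P,\ h \le g \} \quad \text{for all } g \in \fA_{sa}.
\]
\end{prop}

\begin{proof}
Choose an orthonormal basis $(e_i)_{i \in I}$ of $H$ with $e_0 = \xi$. Let $Y$ be the real vector space of self-adjoint $I \times I$ matrices over $\fA$ with finitely many nonzero entries. It is ordered by the algebras $\M_J(\fA)$ for finite $J \subseteq I$. Let $Y_S$ be the subspace of matrices with entries in $S$, and write $a E_{ij}$ for the matrix with $a$ in position $(i,j)$ and zeros elsewhere. For $y \in Y$, put
\[
\omega_0(y) = \sum_{i,j} \ip{\pi(y_{ij}) e_j, e_i}, \qquad
p(y) = \inf \{ \omega_0(s) : s \in Y_S,\ s \ge y \}.
\]
The functional $\omega_0$ is positive, and every $y$ is dominated by a scalar matrix in $Y_S$. Hence $p$ is finite and sublinear, $p = \omega_0$ on $Y_S$, and $p(y) \le 0$ when $y \le 0$.

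By the Hahn-Banach theorem, there is a linear functional $\omega \le p$ on $Y$ with $\omega(-gE_{00}) = p(-gE_{00})$. The properties of $p$ imply that $\omega$ is positive and agrees with $\omega_0$ on $Y_S$. Extend $\omega$ complex linearly. For each finite $J \subseteq I$, the map $a \mapsto [\omega(a E_{ij})]_{i,j \in J}$ is completely positive and unital. These maps are compatible contractions, so they are the compressions of a ucp map $\tau : \fA \to \B(H)$ satisfying
\[
\ip{\tau(a) e_j, e_i} = \omega(a E_{ij}).
\]
Since $\tau|_S = \pi|_S$, we have $\tau = \pi$. Therefore $p(-gE_{00}) = -\phi(g)$.

So for $\ep > 0$ there are a finite set $J \ni 0$ and a self-adjoint $s \in \M_J(S)$ with
\[
s + gE_{00} \ge 0 \quad \text{and} \quad \omega_0(s) < -\phi(g) + \ep.
\]
Write $s = \left[\begin{smallmatrix} a & b^* \\ b & d \end{smallmatrix}\right]$, where $a = s_{00}$. Then $d \ge 0$. Adding a small positive scalar to $d$ preserves both inequalities, so we may assume that $d$ is invertible. Let $h = b^* d^{-1} b - a$, or $h = -a$ if $J = \{0\}$. By Lemma \ref{L:schur}, $h \in P$. By \eqref{E:schur}, $h \le g$ and $s + hE_{00} \ge 0$. Applying $\omega_0$ to the last inequality gives
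\[
\phi(h) \ge -\omega_0(s) > \phi(g) - \ep. \qedhere
\]
\end{proof}

\section{Maximal completely positive maps} \label{S:maximal}

\subsection{Existence of maximal maps}

For a Hilbert space $H$, the convex set $\UCP(\fA,\B(H))$ is compact in the point-weak* topology. When $H = \mathbb{C}$, this set is $L$.

\begin{defn}
For $\mu,\nu \in \UCP(\fA,\B(H))$, write $\mu \prec \nu$ if $\mu(h) \le \nu(h)$ for all $h \in P$. A set $F$ of such maps is \emph{hereditary} if $\mu \in F$ and $\mu \prec \nu$ imply $\nu \in F$. The map $\mu$ is \emph{maximal} if $\{\mu\}$ is hereditary.
\end{defn}

Since $P$ contains $S_{sa}$, the relation $\mu \prec \nu$ forces $\mu|_S = \nu|_S$. The next argument is the one used in \cite[Section 8.6]{DK} to find extreme points.

\begin{prop} \label{P:face}
Every nonempty closed convex hereditary subset $F$ of $\UCP(\fA,\B(H))$ has an extreme point that is a maximal map.
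\end{prop}

\begin{proof}
By compactness and Zorn's lemma, $F$ has a minimal nonempty closed hereditary face $F_0$. For $h \in P$ and $\xi \in H$, the function $\mu \mapsto \ip{\mu(h)\xi,\xi}$ is continuous, affine and increasing for $\prec$. The points of $F_0$ at which it is largest form a closed hereditary face, so the function is constant on $F_0$. By Proposition \ref{P:dense}, $F_0$ is a singleton.
\end{proof}

\subsection{The unique extension property}

The analogue of the next result for the dilation order is deduced in \cite[Section 8.6]{DK} from the existence of maximal dilations; see also \cite{Sai}. Here it follows directly from the density of the span of $P$.

\begin{prop} \label{P:uep}
Let $\mu : \fA \to \B(H)$ be maximal, with minimal Stinespring representation $\mu = V^* \pi V$. Then $\pi$ has the unique extension property.
\end{prop}

\begin{proof}
Let $\tau$ be a ucp extension of $\pi|_S$. For $h \in P$ we have $\tau(h) - \pi(h) \ge 0$. Hence $\mu \prec V^* \tau V$, and so $V^* \tau V = \mu$. The positive operator $\tau(h) - \pi(h)$ therefore has zero compression to the range of $V$, which means that it vanishes on this range. By Proposition \ref{P:dense},
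\[
\tau(a) \xi = \pi(a) \xi \quad \text{for all } a \in \fA \text{ and } \xi \in VH.
\]
Let $\tau = W^* \sigma W$ be a Stinespring representation. For $a,b \in \fA$ and $\xi \in VH$, Lemma \ref{L:intertwine} gives
\[
\tau(b) \pi(a) \xi = W^* \sigma(b) \sigma(a) W \xi = \tau(ba) \xi = \pi(b) \pi(a) \xi.
\]
The vectors $\pi(a)\xi$ span a dense subspace, so $\tau = \pi$.
\end{proof}

\section{Noncommutative Choquet-Bishop-de Leeuw theorem} \label{S:main}

\subsection{Statement of the theorem}

A ucp map $\mu : \rC(K) \to \M_n$ \emph{represents} $x \in K_n$ if $\mu|_{\rA(K)} = x$. It is \emph{supported on} $\partial K$ if $\mu(f) = 0$ whenever $f \in \rBI(K)$ vanishes at every point of $\partial K$.

\begin{thm}[Davidson-Kennedy] \label{T:main}
Every point of a compact nc convex set $K$ is represented by a ucp map on $\rC(K)$ that is supported on $\partial K$. In fact, every point is represented by a maximal map, and every maximal map is supported on $\partial K$.
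\end{thm}

\subsection{Semicontinuous minorants}

Let $Q$ be the set of functions $q : L \to [-\infty,\infty)$ that are upper semicontinuous, increasing for $\prec$, and affine in the sense that
\[
q(t\phi + (1-t)\psi) = t q(\phi) + (1-t) q(\psi) \quad \text{for } 0 < t < 1.
\]
Then $Q$ contains $\hat h$ for each $h \in P$. It is closed under sums, multiplication by positive scalars, and pointwise limits of decreasing sequences. The first lemma is a form of Bauer's maximum principle.

\begin{lem} \label{L:maximum}
If $q \in Q$ is not identically $-\infty$, then it attains its maximum at a state whose GNS representation is a boundary representation.
\end{lem}

\begin{proof}
The states at which $q$ attains its maximum form a nonempty closed hereditary face of $L$. By Proposition \ref{P:face}, this face contains a pure maximal state. Its GNS representation is irreducible, and has the unique extension property by Proposition \ref{P:uep}.
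\end{proof}

\begin{lem} \label{L:baire}
Let $\phi$ be a vector state of a representation with the unique extension property. Then for every self-adjoint $f \in \fB(\fA)$,
\begin{equation} \label{E:baire}
\phi(f) = \sup \{ q(\phi) : q \in Q,\ q \le \hat f \}.
\end{equation}
\end{lem}

\begin{proof}
Let $R$ be the set of $f \in \fA^{**}_{sa}$ such that \eqref{E:baire} holds for both $f$ and $-f$. This is a real vector space, and it contains $\fA_{sa}$ by Proposition \ref{P:approx}. Since $R = -R$, it suffices to show that $R$ contains the limit $f$ of any bounded increasing sequence $(f_k)_{k \ge 1}$ in $R$.

The functions $\hat f_k$ increase pointwise to $\hat f$, so \eqref{E:baire} holds for $f$. To treat $-f$, put $g_0 = -f_1$ and $g_k = f_k - f_{k+1}$ for $k \ge 1$. Then $g_k \in R$ and $\sum_{k \ge 0} \hat g_k = -\hat f$ pointwise. Given $\ep > 0$, choose $q_k \in Q$ with
\[
q_k \le \hat g_k \quad \text{and} \quad q_k(\phi) > \phi(g_k) - 2^{-k-1} \ep.
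\]
For $k \ge 1$ we have $q_k \le \hat g_k \le 0$. So the partial sums of $\sum_{k \ge 0} q_k$ decrease to a function $q \in Q$. It satisfies $q \le -\hat f$ and $q(\phi) \ge -\phi(f) - \ep$.
\end{proof}

\subsection{Proof of the theorem}

The two lemmas combine to give the following result, which holds in any C*-algebra generated by $S$.

\begin{thm} \label{T:support}
Let $\pi$ be a representation of $\fA$ with the unique extension property, and let $f \in \fB(\fA)$ be self-adjoint. If $\sigma(f) \le 0$ for every boundary representation $\sigma$, then $\pi(f) \le 0$. Consequently, $\pi$ annihilates each element of $\fB(\fA)$ that is annihilated by all boundary representations.
\end{thm}

\begin{proof}
Suppose that $q \in Q$ and $q \le \hat f$. If $\psi$ is a vector state of a boundary representation, then $q(\psi) \le \psi(f) \le 0$. So $q \le 0$ on all of $L$ by Lemma \ref{L:maximum}. By Lemma \ref{L:baire}, $\phi(f) \le 0$ for every vector state $\phi$ of $\pi$. For the last assertion, apply this to the real and imaginary parts of the given element and to their negatives.
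\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $x \in K_n$. The ucp maps representing $x$ form a closed convex hereditary set, which contains $\delta_x$. By Proposition \ref{P:face}, one of them is maximal.

Now let $\mu$ be any maximal map, with minimal Stinespring representation $\mu = V^* \pi V$, and let $f \in \rBI(K)$ vanish on $\partial K$. By Lemma \ref{L:extreme}, each boundary representation is equivalent to $\delta_y$ for some $y \in \partial K$, and so annihilates $f$. By Proposition \ref{P:uep} and Theorem \ref{T:support}, $\pi(f) = 0$. Hence $\mu(f) = V^* \pi(f) V = 0$.
\end{proof}

\begin{rem}
The theorems of Dritschel and McCullough \cite{DM} and of Davidson and Kennedy \cite{DK15} have been reproved along the way. By Arveson's extension theorem and Propositions \ref{P:face} and \ref{P:uep}, every ucp map on $S$ is a compression of $\pi|_S$ for some $\pi$ with the unique extension property. If the map is completely isometric, then so is $\pi|_S$. By Theorem \ref{T:support}, $\ker \pi$ contains the common kernel of the boundary representations. Hence these representations completely norm $S$.
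\end{rem}

\begin{rem}
A reduction to the separable case, such as the one in \cite[Section 9.2]{DK}, needs maximality to survive restriction to a subsystem. This is not automatic. Evaluation at $0$ on $\rC(\{-1,0,1\})$ has the unique extension property relative to the whole algebra, but not relative to the generating subsystem $\operatorname{span}\{1,t\}$. So the subsystem has to be chosen with the state in mind. No such choice arises in the proof above.
\end{rem}

\section{Noncommutative integral representation theorem} \label{S:integral}

\subsection{Noncommutative measures}

In this section $\rA(K)$ is separable and $\kappa = \aleph_0$, so each $K_m$ is compact and metrizable. We recall the terminology of \cite[Section 10]{DK}, which follows Fujimoto \cite{Fuj}.

An $\M_n$-valued \emph{nc probability measure} on $K$ is a family $\lambda = (\lambda_m)_{m \le \aleph_0}$ with $\sum_m \lambda_m(K_m)(1_m) = 1_n$, where $\lambda_m$ is a Borel measure on $K_m$ whose values are normal completely positive maps $\M_m \to \M_n$. Countable additivity refers to the point-weak* topology. The measure $\lambda$ is \emph{admissible} if each $\lambda_m$ is absolutely continuous with respect to a scalar measure.

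The $\lambda_m$-integral of a bounded countably valued Borel function $\sum_k \chi_{E_k} \beta_k$, with the $E_k$ disjoint, is $\sum_k \lambda_m(E_k)(\beta_k)$. The integral of a bounded weak*-Borel function $K_m \to \M_m$ is the weak* limit of the integrals of a bounded sequence of such functions converging to it uniformly in a metric for the weak* topology. Finally, $\int_K f \, d\lambda = \sum_m \int_{K_m} f \, d\lambda_m$.

\subsection{The integral representation}

We will use the decomposition of a representation $\pi$ of a separable unital C*-algebra on a separable Hilbert space into irreducibles \cite[Theorem 8.5.2]{Dix}. It provides a standard probability space $(T,\rho)$, a Borel partition $T = \coprod_{m \le \aleph_0} T_m$, and irreducible representations $\pi_t$ on $H_m$ for $t \in T_m$, with matrix coefficients that are Borel in $t$, such that $\pi$ is unitarily equivalent to $\int_T^\oplus \pi_t \, d\rho(t)$ acting on $\bigoplus_m L^2(T_m,\rho;H_m)$.

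Arveson \cite{Arv08} showed that the unique extension property passes from $\pi$ to almost every $\pi_t$. Proposition \ref{P:approx} gives a quick proof.

\begin{lem} \label{L:ae}
If $\fA$ is separable and $\pi$, decomposed as above, has the unique extension property, then $\pi_t$ is a boundary representation for almost every $t$.
\end{lem}

\begin{proof}
Let $\xi$ be a field of unit vectors that is constant on each $T_m$. Let $\phi$ and $\phi_t$ be the vector states of $\pi$ and $\pi_t$ given by $\xi$ and $\xi(t)$, so that $\phi = \int \phi_t \, d\rho(t)$. For $g \in \fA_{sa}$, Proposition \ref{P:approx} provides $h_k \in P$ with $h_k \le g$ and $\phi(g - h_k) \to 0$. Then $\inf_k \phi_t(g - h_k) = 0$ almost everywhere. Hence, for $t$ outside a single null set,
\[
\phi_t(g) = \sup \{ \phi_t(h) : h \in P,\ h \le g \}
\]
for all $g$ in a countable dense subset of $\fA_{sa}$.

For such $t$, if $\phi_t \prec \psi$, then $\phi_t(g) \le \psi(g)$ on this dense set, and hence on $\fA_{sa}$. So $\psi = \phi_t$, and $\phi_t$ is maximal. Since $\pi_t$ is irreducible, it is the GNS representation of $\phi_t$, and Proposition \ref{P:uep} applies.
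\end{proof}

\begin{thm}[Davidson-Kennedy]
Suppose that $\rA(K)$ is separable, and let $x \in K_n$. There is an admissible $\M_n$-valued nc probability measure $\lambda$, with each $\lambda_m$ concentrated on a Borel subset of $\partial K \cap K_m$, such that
\[
a(x) = \int_K a \, d\lambda \quad \text{for all } a \in \rA(K).
\]
Moreover, given any maximal map $\mu$ representing $x$, one can choose $\lambda$ so that $\mu(f) = \int_K f \, d\lambda$ for all $f \in \rBI(K)$.
\end{thm}

\begin{proof}
By Theorem \ref{T:main}, it suffices to prove the last assertion. Let $\mu = V^* \pi V$ be the minimal Stinespring representation, which acts on a separable space. Decompose $\pi$ as above and write $\pi_t = \delta_{y_t}$, so that $t \mapsto y_t$ is a Borel map from $T_m$ to $K_m$. By Proposition \ref{P:uep} and Lemmas \ref{L:ae} and \ref{L:extreme}, we may discard a null set and assume that every $y_t$ lies in $\partial K$. By Lusin's theorem, the image $\rho_m$ of $\rho|_{T_m}$ is concentrated on a $\sigma$-compact subset of $\{y_t : t \in T_m\}$.

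For a bounded weak*-Borel function $G : K_m \to \M_m$, let $\Theta_m(G)$ be the decomposable operator equal to $G(y_t)$ for $t \in T_m$ and to $0$ elsewhere. Define
\[
\lambda_m(E)(\beta) = V^* \Theta_m(\chi_E \beta) V
\]
for Borel sets $E \subseteq K_m$ and $\beta \in \M_m$. Each $\lambda_m(E)$ is normal and completely positive, and it is zero if $\rho_m(E) = 0$. By dominated convergence, $\Theta_m$ takes bounded pointwise weak* convergent sequences to weak* convergent sequences. Hence $\lambda_m$ is countably additive, and $\int_{K_m} G \, d\lambda_m = V^* \Theta_m(G) V$. Since $\sum_m \Theta_m(1_m) = 1$, the family $\lambda$ is an admissible nc probability measure with the required support.

It remains to check that each $f \in \rBI(K)$ has weak*-Borel restrictions to the sets $K_m$ and satisfies $\pi(f) = \sum_m \Theta_m(f|_{K_m})$. This holds for $f \in \rC(K)$, because bounded weak*-Borel functions form a C*-algebra and $f(y_t) = \pi_t(f)$. It passes to limits of bounded monotone sequences, so it holds on $\rBI(K)$. Compressing by $V$ completes the proof.
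\end{proof}

\end{document}
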